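\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bfT}{\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\bSigma}{\mathbf\Sigma}
\newcommand{\bPi}{\mathbf\Pi}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Ca}{2^\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Inf}{Inf}

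\title[The complexities of omitting types]{The possible complexities of omitting types in logic of metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Magidor asked which descriptive complexities the set of omissible partial types of a complete countable metric theory can have. For types in a fixed finite number of variables, we show that a Wadge class below $\bSigma^1_2$ occurs if and only if it is closed under intersections with $G_\delta$ sets or is one of two exceptional classes. We give a similar characterization for all finite arities together. In particular, Borel sets of every rank, complete $\bSigma^1_1$ sets and complete $\bSigma^1_2$ sets occur, even in all arities at once. The constructions are carried out in ZFC, and so are the converses for Borel classes. For other classes the converses use projective determinacy, and we show that the first one fails if $V=L$.
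\end{abstract}

\maketitle

Let $\bfT$ be a complete theory in a countable language. In classical logic a partial type is omissible in a model of $\bfT$ exactly when the set of its completions is nowhere dense, and this is a $G_\delta$ condition. Logic of metric structures has a comparable criterion for complete types (\cite[\S 12]{BYBHU}), but by an example of Ben Yaacov (\cite{BY}) it does not extend to partial types.

Farah and Magidor measured this failure by means of descriptive set theory. Identify the consistent partial $n$-types with the points of the space $\cK(S_n(\bfT))$ of nonempty compact subsets of $S_n(\bfT)$. Let $O_n(\bfT)$ be the set of those omissible in a model of $\bfT$, and let $O(\bfT)=\bigsqcup_{n\geq 1}O_n(\bfT)$, a subset of the topological sum. These sets are $\bSigma^1_2$ (\cite[Proposition~3.2]{FM}). By \cite[Theorem~1]{FM}, the set $O_2(\bfT)$ is $\bPi^1_1$-complete for a certain complete theory and $\bSigma^1_2$-complete for a certain incomplete one. Question~8.1 of \cite{FM} asks which complexities are possible for complete theories, and whether $\bSigma^1_2$-completeness is among them.

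We answer this question in terms of continuous reducibility. For a subset $A$ of a Polish space $Z$ let
\[
\Gamma(A)=\{f^{-1}(A): f\colon \Ca\to Z\text{ is continuous}\}.
\]
A \emph{Wadge class} is a class $\Gamma(A)$ with $A\subseteq\Ca$. A set $A$ is \emph{$\Gamma$-complete} if $\Gamma(A)=\Gamma$. The class of differences of two open sets is denoted $D_2$, and PD stands for projective determinacy. All languages in this paper are countable.

\begin{theorem}\label{T1}
Let $n\geq 1$ and let $\Gamma\subseteq\bSigma^1_2$ be a Wadge class. If $\Gamma$ consists of Borel sets, or if PD holds, then the following are equivalent.
\begin{enumerate}
\item[(a)] $O_n(\bfT)$ is $\Gamma$-complete for some complete theory $\bfT$.
\item[(b)] $\Gamma$ is $\bPi^0_1$ or $D_2$, or it is closed under intersections with $G_\delta$ sets.
\end{enumerate}
The implication from \textup{(b)} to \textup{(a)} holds in ZFC for every $\Gamma\subseteq\bSigma^1_2$.
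\end{theorem}

\begin{proof}
Necessity of (b) is Propositions~\ref{P.dense} and~\ref{P.Gdelta}, and sufficiency is proved in \S\ref{S.ProofT1}.
\end{proof}

When the arity is allowed to vary, three closure properties matter.
\begin{enumerate}
\item[(C1)] If $B\in\Gamma$ and $g$ is a continuous function from a $G_\delta$ subset of $\Ca$ into $\Ca$, then $g^{-1}(B)\in\Gamma$.
\item[(C2)] $\Gamma$ is closed under finite unions.
\item[(C3)] If $B_m\in\Gamma$ and $F_m$, for $m\in\omega$, are pairwise disjoint $F_\sigma$ sets, then $\Ca\setminus\bigcup_m(F_m\setminus B_m)\in\Gamma$.
\end{enumerate}

\begin{theorem}\label{T2}
Let $\Gamma\subseteq\bSigma^1_2$ be a Wadge class. If $\Gamma$ consists of Borel sets, or if PD holds, then the following are equivalent.
\begin{enumerate}
\item[(a)] $O(\bfT)$ is $\Gamma$-complete for some complete theory $\bfT$.
\item[(b)] For some complete theory $\bfT$, every $O_n(\bfT)$ is $\Gamma$-complete.
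\item[(c)] $\Gamma$ is $\{\emptyset\}$ or $\bPi^0_1$, or it satisfies \textup{(C1)--(C3)}.
\end{enumerate}
The implications from \textup{(c)} to \textup{(b)} to \textup{(a)} hold in ZFC for every $\Gamma\subseteq\bSigma^1_2$.
\end{theorem}

\begin{proof}
Necessity of (c) is Proposition~\ref{P.all}, and the rest is proved in \S\ref{S.ProofT2}.
\end{proof}

Thus each of the classes $\bPi^0_\alpha$ ($\alpha\geq1$), $\bSigma^0_\alpha$ ($\alpha\geq 3$), $\bSigma^1_1$, $\bPi^1_1$ and $\bSigma^1_2$ occurs for a complete theory in all arities at once, whereas $\bSigma^0_1$ and $\bSigma^0_2$ never occur. The class of differences of two $\bSigma^1_1$ sets occurs for each $O_n(\bfT)$, but never for all of them together. Some set-theoretic hypothesis is needed in Theorem~\ref{T1}.

\begin{theorem}\label{T3}
Assume $V=L$. For every $n\geq1$ there is a complete theory $\bfT$ such that $\Gamma(O_n(\bfT))$ does not satisfy \textup{(b)} of Theorem~\ref{T1}.
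\end{theorem}

\begin{proof}
See \S\ref{S.L}.
\end{proof}

Up to Borel reducibility the whole classification can be done in ZFC.

\begin{theorem}\label{T4}
Let $A\subsetneq\Ca$ be $\bSigma^1_2$. For every $n\geq1$, the set $A$ is Borel bireducible with $O_n(\bfT)$ for some complete $\bfT$. It is Borel bireducible with $O(\bfT)$ for some complete $\bfT$ if and only if $\{(x,y):x\in A\text{ or }y\in A\}$ is Borel reducible to $A$.
\end{theorem}

\begin{proof}
See \S\ref{S.ProofT2}.
\end{proof}

The last result contains both examples of failure of simultaneous omission given in \cite[Theorems~2 and~3]{FM}.

\begin{theorem}\label{T5}
Suppose $\cI\subseteq\mathcal P(\omega)$ is nonempty, $\bSigma^1_2$ and closed under subsets. There are a complete theory $\bfT$ and $1$-types $\bt_i$, for $i\in\omega$, such that $\{\bt_i:i\in z\}$ is simultaneously omissible if and only if $z\in\cI$.
\end{theorem}

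\begin{proof}
See \S\ref{S.ProofT1}.
\end{proof}

Several ideas are borrowed. Imitating an infinite branch by trees of large finite rank comes from \cite[\S 7]{FM}. When principal types are dense, the classification reduces to results of Kechris, Louveau and Woodin (\cite{KLW}). Lemma~\ref{L.generic} is proved by the Martin--Monk method (see \cite[21.15]{Ke}). Acyclic graphs have been used in classical model theory to make one type force the realization of another (see \cite[\S 2]{PS}), and Lemma~\ref{L.glue} is in this tradition. Hanson (\cite{Han}) solved the related problem of determining which topometric spaces are type spaces. In contrast, all theories in Theorem~\ref{T.real} below are built over a single space of $1$-types.

\section{Preliminaries}

We follow \cite{BYBHU} for logic of metric structures and \cite{Ke} for descriptive set theory. The word \emph{tame} means `projective' if PD is assumed and `Borel' otherwise. Tame sets have the property of Baire, and games with tame payoff are determined. For $s\in 2^{<\omega}$ the corresponding basic open set is $[s]$, and $+$ is coordinatewise addition modulo $2$.

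\subsection{Types}
Fix a complete theory $\bfT$ and write $S_n=S_n(\bfT)$, $O_n=O_n(\bfT)$ and $\Gamma_n=\Gamma_n(\bfT)=\Gamma(O_n)$. Topological terms refer to the logic topology. Closed balls of the metric $d$ on $S_n$ are closed in this topology, and the restriction of types to a subset of the variables is continuous and open. The set $R_n(M)$ of complete $n$-types realized in $M\models\bfT$ is dense. A subset of $S_n$ is \emph{omissible} if it is disjoint from some $R_n(M)$, and $M$ can then be taken separable.

By \cite[12.4--12.6]{BYBHU} the following are equivalent for $p\in S_n$: it is realized in every model; it has neighbourhoods of arbitrarily small $d$-diameter; every closed $d$-ball around it has nonempty interior. Such types are \emph{principal}. The set $P_n$ of principal types is therefore $G_\delta$ and $d$-closed.

Taking preimages under $S_{n+1}\to S_n$ is a continuous map from $\cK(S_n)$ to $\cK(S_{n+1})$ which preserves omissibility in both directions. Hence
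\begin{equation}\label{E.union}
\Gamma_n\subseteq\Gamma_{n+1}\qquad\text{and}\qquad\Gamma(O(\bfT))=\textstyle\bigcup_n\Gamma_n .
\end{equation}

\subsection{Three facts about the Cantor space}

\begin{lemma}\label{L.cover}
For every nonempty compact metric space $Z$ there is a continuous surjection $\kappa\colon\Ca\to Z$ such that images of nonempty open sets have nonempty interior, and every continuous $f\colon\Ca\to Z$ equals $\kappa\circ f'$ for a continuous $f'$.
\end{lemma}

\begin{proof}
Choose a finitely branching tree in which every node splits, and nonempty open sets $V_s$ indexed by it, with diameters tending to $0$, such that $V_\emptyset=Z$ and $V_s$ is the union of the sets at the immediate successors of $s$. Identify the space of branches with $\Ca$ and let $\kappa(b)$ be the point of $\bigcap_k\overline{V_{b\rs k}}$. The branches through $s$ cover $V_s$. Given $f$, choose successively finer clopen partitions $(C_s)_{|s|=k}$ of $\Ca$ with $f[C_s]\subseteq V_s$. They define $f'$.
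\end{proof}

Preimages of meager sets under $\kappa$ are meager. For $A\subseteq Z$ we have $\Gamma(A)=\Gamma(\kappa^{-1}(A))$, so each $\Gamma_n$ is a Wadge class. Since $\kappa$ has a Borel section, $A$ and $\kappa^{-1}(A)$ are Borel bireducible. In particular $O_n$ is tame if $\Gamma_n$ consists of tame sets.

\begin{lemma}\label{L.extend}
Suppose $C\subseteq\Ca$ is closed, $A$ is a nonempty subset of a metric space, and $f\colon C\to\overline A$ is continuous. Then $f$ has a continuous extension to $\Ca$ that maps $\Ca\setminus C$ into $A$.
\end{lemma}

\begin{proof}
We may assume $C\neq\emptyset$. For each minimal $s$ with $[s]\cap C=\emptyset$, pick $c_s\in C$ extending $s\rs(|s|-1)$, and send $[s]$ to a point of $A$ within $2^{-|s|}$ of $f(c_s)$.
\end{proof}

\begin{lemma}\label{L.code}
Let $A$ be a $\bSigma^1_2$ subset of a space $Z$ homeomorphic to $\Ca$. There are disjoint closed sets $\Lambda_l\subseteq\Ca$, a map $c\mapsto x^c$ from $\bigcup_{l\in\omega}\Lambda_l$ to $Z$ continuous on each $\Lambda_l$, and a $\bPi^1_1$ set $C\subseteq\bigcup_l\Lambda_l$, such that $x^c\in A$ for all $c\in C$ and $\{c\in C:x^c=x\}$ is dense for every $x\in A$.
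\end{lemma}

\begin{proof}
Write $A$ as the projection of a $\bPi^1_1$ set $C_0\subseteq Z\times\Ca$. Choose disjoint Cantor sets $\Lambda_l$ such that every nonempty open set contains one of them. Identify each with $Z\times\Ca$, let $x^c$ be the first coordinate, and let $C$ be the union of the copies of $C_0$.
\end{proof}

\subsection{Generic reductions}

\begin{lemma}\label{L.generic}
Suppose $A,B\subseteq\Ca$ are tame and $\Phi\colon\Ca\times\Ca\to\Ca$ is continuous. Suppose that for every $c$ the equivalence $c\in B\Leftrightarrow\Phi(c,z)\in A$ holds for comeager many $z$. Then $B\in\Gamma(A)$.
\end{lemma}

\begin{proof}
In the Wadge game player I builds $b\in\Ca$ and player II, who may pass, builds $a$. Player II wins if $a$ is infinite and $b\in B\Leftrightarrow a\in A$. If $B\notin\Gamma(A)$ then I has a winning strategy. Let $\tau_z(c)$ be its response when II plays $\Phi(c,z)$, playing a digit in round $k$ only if it is determined by $c\rs k$ and $z\rs k$. Then $\tau_z(c)\rs(k+1)$ depends only on $c\rs k$ and $z\rs k$. For every $c$ and comeager many $z$ we have $\tau_z(c)\in B\Leftrightarrow c\notin B$.

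Consider the Polish space of all sequences $(\epsilon_m,z_m)_{m\in\omega}$ in $2\times\Ca$ with $\epsilon_m=1$ infinitely often. For each of them there is a unique sequence $(c_m)$ such that $c_m=c_{m+1}$ if $\epsilon_m=0$ and $c_m=\tau_{z_m}(c_{m+1})$ if $\epsilon_m=1$. The point $c_m$ is a continuous function of the coordinates $(\epsilon_j,z_j)$ with $j\geq m$. By the Kuratowski--Ulam theorem, on a comeager set $G$ we have
\[
1_B(c_m)=1_B(c_{m+1})+\epsilon_m\pmod 2\qquad\text{for all }m.
\]
The function $1_B(c_0)$ is constant on a comeager subset of some basic open set. For large $m$, changing $\epsilon_m$ is a homeomorphism of this open set. But this change alters $1_B(c_0)$ whenever both sequences lie in $G$, a contradiction.
\end{proof}

\section{Restrictions on complexity}

Throughout this section $\bfT$ is an arbitrary complete theory.

\begin{lemma}\label{L.meager}
If $M\models\bfT$ is separable then $R_n(M)\setminus P_n$ is meager. If $P_n$ is dense then $R_n(M)=P_n$ for some $M\models\bfT$.
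\end{lemma}

\begin{proof}
Let $\{p_i\}$ be a countable $d$-dense subset of $R_n(M)$. A nonprincipal $p\in R_n(M)$ is the centre of a closed ball of some radius $2/k$ with empty interior. It therefore lies in a nowhere dense closed ball of radius $1/k$ around some $p_i$. This proves the first assertion.

For the second, consider the compact metrizable space of complete types of sequences $(a_i)_{i\in\omega}$. Given $k$, a formula $\varphi$ from a countable dense set and a finite subtuple $\bar a$, the condition
\[
(\exists j>k)\ \varphi(\bar a,a_j)<\inf_y\varphi(\bar a,y)+1/k
\]
is open and dense. Since restriction maps are open, the condition that every $n$-tuple with distinct indices has a principal type is comeager. Take a sequence satisfying all these conditions. By the Tarski--Vaught test its closure is a model $M$, and each of its tails is dense in $M$. As $P_n$ is $d$-closed, $R_n(M)=P_n$.
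\end{proof}

\subsection{Principal types are dense}

The following is essentially contained in \cite{KLW}. We use the dichotomy proved there: a $\bPi^1_1$ $\sigma$-ideal of compact subsets of a compact metrizable space is $G_\delta$ or $\bPi^1_1$-complete (also \cite[33.3]{Ke}).

\begin{prop}\label{P.dense}
Suppose $P_n$ is dense and let $N_n=S_n\setminus P_n$. Then $\Gamma_n$ is $\{\emptyset\}$ if $N_n$ is empty, $\bPi^0_1$ if $N_n$ is nonempty and closed, $D_2$ if $N_n$ is locally closed but not closed, and $\bPi^0_2$ or $\bPi^1_1$ otherwise.
\end{prop}

\begin{proof}
Write $N=N_n$. By Lemma~\ref{L.meager}, $O_n=\cK(N)$. This gives the upper bounds in the first three cases, and singletons show that $\Gamma(N)\subseteq\Gamma_n$. If $N\neq\emptyset$ and $C\subseteq\Ca$ is closed, send $C$ to a point of $N$ and extend into $P_n$ by Lemma~\ref{L.extend}. Thus $C\in\Gamma(N)$. Suppose $N$ is not closed and $C'\subseteq C$ are closed. Send $C'$ to a point of $\overline N\setminus N$, extend over $C$ into $N$, and then over $\Ca$ into $P_n$. Thus $C\setminus C'\in\Gamma(N)$.

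If $N$ is not locally closed, some sequence $p_i\in\overline N\setminus N$ converges to a point $p\in N$. Given closed sets $C_i$, choose continuous $f_i$ equal to $p_i$ on $C_i$, with all other values in $N$, and with ranges converging to $p$. Then $c\mapsto\{p\}\cup\{f_i(c):i\in\omega\}$ reduces $\Ca\setminus\bigcup_iC_i$ to $\cK(N)$. Hence $\bPi^0_2\subseteq\Gamma_n$, and the dichotomy finishes the proof.
\end{proof}

\subsection{Principal types are not dense}

In this case generic points can be used to make a map with closed graph continuous.

\begin{lemma}\label{L.usc}
Suppose $O_n$ and $B\subseteq\Ca$ are tame, and $U\subseteq S_n$ is nonempty, open and disjoint from $P_n$. Let $f\colon\Ca\to\cK(S_n)$ be continuous, or let $f$ be identically empty. Let $F\subseteq\Ca\times\Ca\times\overline U$ be closed, with sections $F(c,z)$. If for every $c$ and comeager many $z$
\[
c\in B\iff f(c)\cup F(c,z)\text{ is omissible},
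\]
then $B\in\Gamma_n$.
\end{lemma}

\begin{proof}
Take $\kappa\colon\Ca\to\overline U$ from Lemma~\ref{L.cover} and let $\tilde F=\{(c,z,a):\kappa(a)\in F(c,z)\}$. Let $T(c,z)$ be the tree of all $s\in2^{<\omega}$ such that $s$ is empty or $[c\rs|s|]\times[z\rs|s|]\times[s]$ meets $\tilde F$. Its set of branches is $\tilde F(c,z)$. The set
\[
L(c,z,w)=\tilde F(c,z)\cup\{s^\frown w:s\in T(c,z)\}
\]
is compact, and the set of length $k$ initial segments of its elements depends only on $c\rs k$, $z\rs k$ and $w\rs k$. So $\Phi(c,z,w)=f(c)\cup\kappa[L(c,z,w)]$ is continuous.

If a separable model omits $f(c)\cup F(c,z)$, then by Lemma~\ref{L.meager} it omits $\Phi(c,z,w)$ for comeager many $w$. Conversely, $\Phi(c,z,w)\supseteq f(c)\cup F(c,z)$. By the Kuratowski--Ulam theorem, for every $c$ we have $c\in B\Leftrightarrow\Phi(c,z,w)\in O_n$ for comeager many $(z,w)$. Lift $\Phi$ by Lemma~\ref{L.cover} and apply Lemma~\ref{L.generic}.
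\end{proof}

\begin{prop}\label{P.Gdelta}
If $P_n$ is not dense and $O_n$ is tame, then $\Gamma_n$ is closed under intersections with $G_\delta$ sets.
\end{prop}

\begin{proof}
Let $B=f^{-1}(O_n)\setminus\bigcup_jC_j$, with $f$ continuous and each $C_j$ closed. With $U$ and $\kappa$ as above, let
\[
F(c,z)=\{\kappa(z)\}\cup\bigcup\{\kappa[[0^j1]+z]:c\in C_j\}.
\]
This defines a closed set $F$. If $c\in\bigcup_jC_j$ then $F(c,z)$ has nonempty interior and is not omissible. Otherwise $F(c,z)=\{\kappa(z)\}$, which any given separable model omits for comeager many $z$. So Lemma~\ref{L.usc} applies.
\end{proof}

\subsection{Varying the arity}

\begin{prop}\label{P.all}
If $O(\bfT)$ is $\Gamma$-complete for a Wadge class $\Gamma$ of tame sets, then $\Gamma$ is $\{\emptyset\}$ or $\bPi^0_1$, or it satisfies \textup{(C1)--(C3)}.
\end{prop}

\begin{proof}
By \eqref{E.union}, $\Gamma=\Gamma_n$ for all large $n$. Suppose first that every $P_n$ is dense. Since $\bPi^0_2$ and $\bPi^1_1$ satisfy (C1)--(C3), by Proposition~\ref{P.dense} it suffices to show that if $N_n$ is not closed then $N_{2n}$ is not locally closed. Fix $p\in\overline{N_n}\cap P_n$. In a model realizing only principal $2n$-types choose $\bar a$ realizing $p$, and tuples $\bar b_j$ whose types converge to a point of $N_n$. Since restriction is open, $\tp(\bar a,\bar b_j)\in\overline{N_{2n}}\setminus N_{2n}$. These types accumulate at a point of $N_{2n}$, as required.

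Now suppose that a nonempty open $V\subseteq S_m$ is disjoint from $P_m$. For any $n$ let $\alpha\colon S_{n+m}\to S_n$ and $\beta\colon S_{n+m}\to S_m$ be the restrictions to the first $n$ and the last $m$ variables. The open set $U=\beta^{-1}(V)$ is disjoint from $P_{n+m}$, and $\overline U=\beta^{-1}(\overline V)$. A model omits $K\subseteq S_n$ if and only if it omits $\alpha^{-1}(K)\cap\overline U$. Lemma~\ref{L.usc} therefore gives:
\begin{enumerate}
\item[($\dagger$)] if $F\subseteq\Ca\times S_n$ is closed, then $\{c:F(c)\text{ is omissible}\}\in\Gamma$.
\end{enumerate}
(This set is tame because $c\mapsto F(c)$ is Borel.)

Let $B_i=f_i^{-1}(O_n)$ with $f_i$ continuous. For (C1), apply ($\dagger$) to the closure of $\{(c,p):p\in f_0(g(c))\}$. The resulting set agrees with $g^{-1}(B_0)$ on the domain of $g$, and we intersect with this domain using Proposition~\ref{P.Gdelta}. For (C2), apply ($\dagger$) to the set $F(c)$ of $2n$-types whose two halves lie in $f_0(c)$ and $f_1(c)$. A model omits $F(c)$ exactly when it omits $f_0(c)$ or $f_1(c)$.

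For (C3), write $\bigcup_iF_i=\bigcup_jC_j$ with $C_j$ closed and $C_j\subseteq F_{i(j)}$. Take $\kappa\colon\Ca\to\overline V$ from Lemma~\ref{L.cover} and let
\[
F(c,z)=\beta^{-1}\{\kappa(z)\}\cup\bigcup_{j:\,c\in C_j}\Bigl(\alpha^{-1}(f_{i(j)}(c))\cap\beta^{-1}\bigl(\kappa[[0^j1]+z]\bigr)\Bigr).
\]
Again $F$ is closed. A model omits $F(c,z)$ if and only if it omits $\kappa(z)$ and, in case $c\in F_i$, also $f_i(c)$. Lemmas~\ref{L.meager} and~\ref{L.usc} now give (C3).
\end{proof}

\section{Towers}

Our examples are inverse limits of classical structures.

\subsection{From towers to metric structures}

A \emph{tower theory} is a complete classical many-sorted theory $T$ with sorts $V_k$ and surjections $\pi\colon V_{k+1}\to V_k$, such that every other sort is the range of a definable partial function on a power of some $V_k$. The elements of $V_k$ are the \emph{nodes} of level $k$, and those of $V_0$ are the \emph{roots}. For $N\models T$ let $[N]=\varprojlim V_k^N$ be the set of \emph{branches}, with $d(b,b')=2^{-k}$ for the least $k$ such that $b_k\neq b'_k$. For every formula $\varphi(\bar x)$ whose variables have a common sort $V_k$, equip $[N]$ with the $2^k$-Lipschitz predicate equal to $0$ at $\bar b$ if $N\models\varphi(\bar b_k)$, and to $1$ otherwise.

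\begin{lemma}\label{L.metric}
Up to isomorphism, the structures $[N]$ for $N\models T$ are exactly the models of a complete metric theory $\hat T$. Two tuples of branches have the same type in $\hat T$ if and only if the sequences of their nodes have the same type in $T$.
\end{lemma}

\begin{proof}
For an ultrafilter $\mathcal U$ the natural map $[N]^{\mathcal U}\to[N^{\mathcal U}]$ is an embedding with dense range, hence an isomorphism. By the Keisler--Shelah theorem all $[N]$ have the same theory $\hat T$, and the type of the nodes determines the type of a tuple of branches. The converse is immediate from the choice of predicates.

Any $M\models\hat T$ is an elementary substructure of an ultrapower of some $[N]$, so we may assume $M\preceq[N]$. Consider the nodes lying on branches from $M$. By elementarity, a formula with parameters among these nodes that has a solution in a power of $V_k^N$ has a solution among these nodes. By the Tarski--Vaught test their definable closure is a model $N_0\preceq N$, and it has no other nodes. So $M$ is dense in $[N_0]$, and $M=[N_0]$.
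\end{proof}

\subsection{Changing the arity}

\begin{lemma}\label{L.arity}
For every tower theory $T$ and every $n\geq1$ there is a complete metric theory $\bfT$ with $\Gamma_n(\bfT)=\Gamma_1(\hat T)$.
\end{lemma}

\begin{proof}
Add to $T$ a second sequence of sorts $V'_k$ with maps $\pi\colon V'_{k+1}\to V'_k$. Call an $n$-element subset of $V'_k$ \emph{transversal} if its elements lie above distinct roots. Add functions $g_k$ from the transversal subsets of $V'_k$ to $V_k$, commuting with $\pi$. The theory $T'$ also has the following extension axioms. Suppose we are given a finite $F\subseteq V'_k$ and, for a prospective new node $w\in V_k'$, a value for $\pi(w)$ (if $k>0$) and values of $g_k$ on the transversal subsets of $F\cup\{w\}$ containing $w$, which commute with $\pi$. Then some $w\notin F$ has these values.

Every model of $T$ expands to a model of $T'$: build $V'_0,V'_1,\dots$ in turn by adding witnesses, choosing the remaining values of $g_k$ by surjectivity of $\pi$ on the old sorts. Between $\aleph_1$-saturated models of $T'$ consider the finite partial isomorphisms whose domains are closed under $\pi$ and all $g_k$, and which are $T$-elementary on the old sorts. They form a back-and-forth system. Indeed, an old element is added by saturation. To add $w\in V'_k$, first add $\pi(w)$ and the new values of $g_k$, and then use an extension axiom. Hence $T'$ is complete. It is a tower theory with respect to the sorts $V'_k$, and we let $\bfT=\widehat{T'}$.

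If two branches in an $n$-tuple share a root, then its type is determined by the distances and is realized in every model. Otherwise the functions $g_k$ send it to a branch of the old tower, whose type determines that of the tuple. By the extension axioms every old branch is obtained in this way. So $S_n(\bfT)$ has a clopen subset homeomorphic to $S_1(\hat T)$, and this homeomorphism identifies $O_n(\bfT)$ with $O_1(\hat T)$. Since $O_1(\hat T)\neq\cK(S_1(\hat T))$, the classes agree.
\end{proof}

\subsection{Free towers}\label{S.free}

A \emph{colour scheme} is a sequence of nonempty zero-dimensional compact metrizable spaces $X_k$ with continuous open surjections $\pi\colon X_{k+1}\to X_k$. The \emph{fibre} over $x\in X_k$ is $\pi^{-1}(x)$. A \emph{coloured forest} consists of sets $V_k$, maps $\pi\colon V_{k+1}\to V_k$ and colourings $V_k\to X_k$ commuting with $\pi$. We regard it as a structure with a predicate for each clopen set of colours.

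The \emph{free theory} $T$ of the scheme says that every nonempty clopen subset of $X_0$ contains the colours of infinitely many roots, and that for clopen $U\subseteq X_{k+1}$ every node with colour in $\pi[U]$ has infinitely many immediate successors with colour in $U$. This is first-order because $\pi[U]$ is clopen. In an $\aleph_1$-saturated model every possible colour of a root, or of an immediate successor of a given node, occurs uncountably often. So the isomorphisms between countable subforests form a back-and-forth system. Thus $T$ is a tower theory with quantifier elimination, and $S_1(\hat T)=\varprojlim X_k$ is the space of colours of branches.

A colour in $X_{k+1}$ is \emph{forced} if it is isolated in its fibre. In every model, every node has infinitely many immediate successors of each forced colour in the fibre over its own colour.

\subsection{Countdowns}\label{S.countdown}

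Let $\bom=\omega\cup\{\infty\}$ be the one-point compactification of $\omega$. Put $r^-=\max(r-1,0)$, with $\infty^-=\infty$. A \emph{countdown} is a finite or infinite sequence $s$ in $\bom$ with $s(i+1)\leq s(i)^-$ for all $i$. An infinite countdown is $\infty^\omega$ or is eventually $0$, so there are only countably many.

Let $Y$ be the space of nondecreasing sequences in $\bom^\omega$, and let $Q$ be the set of those that take the value $\infty$. The space $Y$ is compact and perfect, and $Q$ is countable and dense. Let $Y_k$ be the compact space of pairs $(y,s)$ such that $y\in Y$, $s$ is a countdown of length $k$, and $s(i)\leq y(i)$ whenever $s(i)<\infty$. We identify $Y_0$ with $Y$. The fibre over $(y,s)$ is given by the possible next entries, which are
\[
\{0,\dots,y(k)\}\cup\{\infty\}\ \text{ if }s=\infty^k,\qquad\{0,\dots,r^-\}\ \text{ if $s$ ends in }r<\infty .
\]

\begin{lemma}\label{L.open}
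The spaces $Y_k$ form a colour scheme.
\end{lemma}

\begin{proof}
Suppose $(y_m,s_m)\to(y,s)$ and $v$ is in the fibre over $(y,s)$. We need $v_m\to v$ with $v_m$ in the fibre over $(y_m,s_m)$. If $s\neq\infty^k$ the fibres are eventually equal. Let $s=\infty^k$. If $s_m$ ends in $r_m<\infty$, take $v_m=\min(v,r_m^-)$. If $s_m=\infty^k$, take $v_m=\min(v,y_m(k))$ for finite $v$, and $v_m=\infty$ otherwise.
\end{proof}

The only colours that are not forced are the $(y,\infty^{k+1})$ with $y(k)=\infty$. Consequently, above a root of colour $y\notin Q$ every model has branches of all possible colours $(y,s)$. Above a root of colour $y\in Q$, a branch of colour $(y,\infty^\omega)$ need not exist.

\section{Types of a fixed arity}

We use one countdown scheme for all examples. Omitting a set of types with somewhere dense projection to $Y$ requires a root with colour in $Q$. In \S\ref{S.glue} we make such a root entail an infinite configuration, chosen from a compact family, without creating new $1$-types. In \S\ref{S.real} this configuration is made to code a witness for a $\bSigma^1_2$ statement.

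\subsection{The Gluing Lemma}\label{S.glue}

\begin{lemma}\label{L.glue}
Let $T$ be the free theory of a colour scheme, $Q$ a nonempty countable set of non-isolated points of $X_0$, and $Z$ a nonempty closed set of complete $T$-types in variables $\bar u=(u_i)_{i\in\omega}$. There is a tower theory $T^*$, in a larger language with the same sorts, with the following properties.
\begin{enumerate}
\item As a coloured forest, every model of $T^*$ is a disjoint union of models of $T$, called its \emph{blocks}. The type of a branch is determined by its colour.
\item If a model of $T^*$ has a root with colour in $Q$, then one of its blocks realizes a type in $Z$.
\item Suppose $\cM$ is a nonempty set of models of $T$, and either none of them has a root with colour in $Q$, or together they realize a dense subset of $Z$. Then $T^*$ has a model all of whose blocks are copies of members of $\cM$.
\end{enumerate}
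\end{lemma}

\begin{proof}
Fix formulas $\sigma_t(\bar u)$, for $t\in\omega$, whose conjunction defines $Z$, such that $\sigma_0$ is trivial and $\sigma_{t+1}$ implies $\sigma_t$. For $q\in Q$ fix clopen sets $X_0=U_{q,0}\supseteq U_{q,1}\supseteq\cdots$ with intersection $\{q\}$. Let $\ell_q(p)=\sup\{t:p\in U_{q,t}\}$, which is finite for $p\neq q$.

Add an equivalence relation on the roots. A block is the set of nodes at or above one class. For each $q\in Q$ add a binary relation $E_q(x,v)$ on the roots, and partial functions $f_{q,i}(x,v)$ with domain $E_q$ and values of the sort of $u_i$ in the block of $v$. All of these are required to depend on $v$ only through its block. When $E_q(x,v)$ holds we speak of a \emph{$q$-arrow}. Its \emph{source} is $x$, its \emph{target} is the block of $v$, and its \emph{tuple} is $(f_{q,i}(x,v))_i$. The remaining axioms of $T^*$ are as follows. Formulas of $T$ are evaluated within blocks.
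\begin{enumerate}
\item[(A1)] Every block is a model of $T$.
\item[(A2)] The undirected graph with the blocks as vertices and the arrows as edges has no loops, multiple edges or cycles.
\item[(A3)] If the source of a $q$-arrow has colour in $U_{q,t}$, its tuple satisfies $\sigma_t$.
\item[(A4)] If a formula $\psi(\bar u)$ is consistent with $\sigma_t$ for all $t\leq\ell_q(p)$, then every root of colour $p$ is the source of infinitely many $q$-arrows whose tuples satisfy $\psi$.
\item[(A5)] Suppose $U\subseteq X_0\setminus U_{q,t+1}$ is nonempty and clopen, and $\bar a$ is a finite tuple in a block $B$, matching an initial segment of $\bar u$ and satisfying $\sigma_t$. Then infinitely many $q$-arrows have target $B$, a tuple beginning with $\bar a$, and a source with colour in $U$.
\end{enumerate}
The condition on $p$ in (A4) is either vacuous or of the form $p\notin U_{q,t}$, so these axioms are first-order. By (A3) and (A4), (2) holds.

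We prove (3). Start with one member of $\cM$, and in $\omega$ rounds meet all instances of (A4) and (A5), using a fresh block for each new arrow. For (A5), take any member of $\cM$ and a source in it with colour in $U$, and extend $\bar a$ arbitrarily in $B$. For (A4) with $p\neq q$, realize $\psi\wedge\sigma_{\ell_q(p)}$ in any member of $\cM$. If $p=q$ then $\psi$ belongs to a type in $Z$ by compactness, and by assumption some such type is realized in a member of $\cM$. In each case (A2) and (A3) are preserved. This proves (3). Taking for $\cM$ a single $\aleph_1$-saturated model shows that $T^*$ is consistent.

It remains to prove completeness and (1). Call $(q,p,r)$ \emph{admissible} if $p\in X_0$ and $r(\bar u)$ is a complete $T$-type containing $\sigma_t$ for all $t\leq\ell_q(p)$. Consider such a triple and an $\aleph_1$-saturated model of $T^*$. By (A4), every root of colour $p$ is the source of infinitely many $q$-arrows whose tuples realize $r$. Next, every neighbourhood of $p$ contains a nonempty clopen set disjoint from $U_{q,t+1}$ for some finite $t\leq\ell_q(p)$. For $p=q$ this is because $q$ is not isolated. So by (A5), every realization of $r$ in a block is the tuple of infinitely many $q$-arrows with source of colour $p$. Finally, the graph in (A2) is acyclic with infinite degrees, so its components have infinite diameter. By saturation there are infinitely many components.

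A \emph{chart} consists of a finite set $\cB$ of blocks which contains every path between two of its members, together with a nonempty countable subforest of each of these blocks. We require that the subforests include the sources and tuples of all arrows between members of $\cB$. We claim that isomorphisms of charts form a back-and-forth system between $\aleph_1$-saturated models. An element of a block in $\cB$ can be added by \S\ref{S.free}. A block in a new component can be matched with any block in a new component. For other blocks, induction on the distance reduces us to a block adjacent to $\cB$, necessarily by a unique arrow. First add the source or the tuple of this arrow, whichever lies in a block of $\cB$. By (A3) and the previous paragraph there is a matching arrow on the other side, and it can be chosen to lead outside the finitely many blocks already used. This proves the claim.

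The empty chart shows that $T^*$ is complete, and the charts consisting of a single branch give (1).
\end{proof}

\subsection{Prescribing the omissible types}\label{S.real}

Let $W=(\omega\times\bom)\cup\{*\}$ be the one-point compactification of $\omega\times\bom$. Let $W_0=\omega\times\omega$ be its set of isolated points, and let $p_i=(i,\infty)$. Consider the colour scheme $X_k=Y_k\sqcup W$, with $\pi$ equal to the identity on $W$. Let $X$ be its inverse limit and $\pr\colon X\to X_0$ the projection. With $Q$ as in \S\ref{S.countdown}, define a countable subset of $X$ by
\[
D=W_0\cup\{(y,s)\in X:y\in Q\text{ and }s\neq\infty^\omega\}.
\]

\begin{thm}\label{T.real}
For every $\bSigma^1_2$ set $\cS\subseteq X_0^\omega$ there is a tower theory $T^*$ with $S_1(\widehat{T^*})=X$ and the following property. A set $K\subseteq X$ with $K\setminus W$ closed is omissible if and only if
\begin{enumerate}
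\item[(i)] $\pr[K]$ is nowhere dense in $X_0$, or
\item[(ii)] $K\cap D=\emptyset$ and $\pr[K]\cap\range(S)=\emptyset$ for some $S\in\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be the free theory of the scheme. Apply Lemma~\ref{L.code} to $\cS$, writing $S^c$ for $x^c$. By Lemma~\ref{L.extend} there are continuous $\gamma_{l,i}\colon\Ca\to X_0$ with $\gamma_{l,i}(c)=S^c(i)$ for $c\in\Lambda_l$ and $\gamma_{l,i}(c)\in Q\cup W_0$ for $c\notin\Lambda_l$. For $y\in Q$ the set
\[
B_y=(\Ca\setminus C)\cup\{c\in\textstyle\bigcup_l\Lambda_l:y\in\range(S^c)\}
\]
is $\bSigma^1_1$. So there are nonempty trees $T_y(c)\subseteq\omega^{<\omega}$, depending continuously on $c$, such that $T_y(c)$ is ill-founded if and only if $c\in B_y$.

For $c\in\Ca$ form the disjoint union of the following coloured forests:
\begin{itemize}
\item one branch of each colour in $D$;
\item one root of colour $\gamma_{l,i}(c)$ for each pair $l,i$;
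\item for each $y\in Q$ the tree $T_y(c)$, with $s$ coloured $(y,\infty^{|s|})$.
\end{itemize}
Enumerate this forest by a sequence of variables that does not depend on $c$. If $s\notin T_y(c)$, assign to the variable for $(y,s)$ the node of level $|s|$ on a fixed branch of the first kind. By quantifier elimination this describes a complete $T$-type $r_c$, and $c\mapsto r_c$ is continuous. Let
\[
R_c=D\cup\pr^{-1}(\{\gamma_{l,i}(c):l,i\in\omega\}\setminus Q)\cup\{(y,\infty^\omega):y\in Q,\ c\in B_y\}.
\]
Every model of $T$ realizing $r_c$ has branches of all colours in $R_c$.

There is also a model $N_c$ realizing $r_c$ with no other colours of branches. To obtain it, add to the forest infinitely many roots of each colour in $Q\cup W_0$, and then recursively give every node infinitely many immediate successors of each forced colour. For $y\in Q$ this creates no new branch of colour $(y,\infty^\omega)$. Observe that
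\begin{equation}\label{E.Rc}
\begin{aligned}
R_c&=D\cup\pr^{-1}(\range(S^c))&&\text{if }c\in C,\\
R_c&\supseteq\pr^{-1}(Q\cup W_0)&&\text{if }c\notin C.
\end{aligned}
\end{equation}
Let $T^*$ be given by Lemma~\ref{L.glue} for $Q$ and $Z=\{r_c:c\in\Ca\}$.

Suppose a model of $T^*$ omits $K$. Note that (i) holds as soon as $\pr[K]$ misses a dense set. If no root has colour in $Q$, then $\pr[K]$ misses the colours of all roots, and (i) holds. Otherwise $K\cap R_c=\emptyset$ for some $c$. By \eqref{E.Rc}, we get (ii) if $c\in C$ and (i) if $c\notin C$.

Conversely, assume (i). The set $X_0\setminus(Q\cup\pr[K])$ is dense, so $T$ has a model with all root colours in it. Lemma~\ref{L.glue}(3), applied to this model, shows that $K$ is omissible. If (ii) holds for $S$, apply Lemma~\ref{L.glue}(3) to $\{N_c:c\in C,\ S^c=S\}$. These models realize a dense subset of $Z$, and they omit $K$ by \eqref{E.Rc}.
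\end{proof}

\subsection{Proofs of Theorems~\ref{T1} and~\ref{T5}}\label{S.ProofT1}

For closed $F\subseteq Y$ let $K_F=\{(y,\infty^\omega):y\in F\}$. Given $\cI$ as in Theorem~\ref{T5}, let $\cS$ consist of the constant sequences with value in $Q$, and of the sequences $S_z$ for $z\in\cI$, where $S_z(i)=(i,0)$ for $i\in z$ and $S_z(i)=p_i$ for $i\notin z$. Put
\[
z(K)=\{i:K\text{ meets }\{i\}\times\bom\}.
\]
In the theory given by Theorem~\ref{T.real}, $K$ is omissible if and only if both of the following hold.
\begin{enumerate}
\item[(O1)] $\pr[K]$ is nowhere dense, or $K\cap D=\emptyset$.
\item[(O2)] $Y\not\subseteq\pr[K]$, or $z(K)\in\cI$.
\end{enumerate}
Indeed, (O1) implies $K\cap W_0=\emptyset$, and then $z(K)=\{i:p_i\in K\}$.

\begin{proof}[Proof of Theorem~\ref{T5}]
Take $\bt_i=K_Y\cup\{p_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, \textup{(b)} implies \textup{(a)}]
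For $\{\emptyset\}$ use the theory of an infinite discrete set, and for $\bPi^0_1$ add infinitely many distinct constants. By Proposition~\ref{P.dense} these theories work in all arities. In the other cases it suffices, by Lemma~\ref{L.arity}, to find a tower theory that works for $n=1$.

For $D_2$ use the free theory of the scheme $(k\times\bom)\sqcup\{*\}$, where $\pi$ collapses $\{k\}\times\bom$ to $*$. The space of $1$-types is $W$ and the nonprincipal types are the $p_i$, so Proposition~\ref{P.dense} applies.

Now let $\Gamma=\Gamma(A)$, with $\emptyset\neq A\subseteq\Ca$, be closed under intersections with $G_\delta$ sets. Then $\Gamma$ is closed under unions with open sets. To see this, let $f$ be continuous and $V$ open. Put $F=f^{-1}(\overline A)\setminus V$, and use Lemma~\ref{L.extend} to extend $f\rs F$ to a map $f'$ that sends the complement of $F$ into $A$. Then $f^{-1}(A)\cup V=(f')^{-1}(A)\cap(F\cup V)$.

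Let $\cI$ be the family of all subsets of the sets $z_x=\{2i+x(i):i\in\omega\}$, for $x\in\Ca$, except for the sets $z_x$ with $x\notin A$. It is nonempty, $\bSigma^1_2$ and closed under subsets. Define $e(z)\in\Ca$ by $e(z)(i)=1\Leftrightarrow 2i+1\in z$. Then $z\in\cI$ if and only if $z$ includes no pair $\{2i,2i+1\}$, and either $z$ misses one such pair or $e(z)\in A$. Hence $\cI\in\Gamma$.

On $\cK(X)$ the map $K\mapsto z(K)$ is continuous, the condition $Y\not\subseteq\pr[K]$ is open, and (O1) is $G_\delta$. Therefore $\Gamma_1\subseteq\Gamma$ for the theory associated with $\cI$. The continuous map $x\mapsto K_Y\cup\{*\}\cup\{p_i:i\in z_x\}$ reduces $A$ to $O_1$, so $\Gamma_1=\Gamma$.
\end{proof}

\section{An example in the constructible universe}\label{S.L}

We prove Theorem~\ref{T3}, keeping the notation of the previous section. Let $\Inf\subseteq\Ca$ be the set of sequences with infinitely many ones. We shall choose $\cS$ in Theorem~\ref{T.real} so that no continuous $\Phi\colon\cK(X)\times\Ca\to\cK(X)$ reduces $O_1\times\Inf$ to $O_1$.

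Fix $y_*\in Y\setminus Q$ and partition $Y\setminus\{y_*\}$ into nonempty clopen subsets $U_i$ of $Y$, for $i\in\omega$. A subset of $Y$ is \emph{large} if it meets infinitely many $U_i$. An \emph{approximation} is a pair $(\cS,\cN)$ of countable families of large sets such that:
\begin{itemize}
\item the members of $\cS$ are countable and those of $\cN$ are compact;
\item every member of $\cS$ meets every member of $\cN$;
\item $Q\cap\bigcup_{i\geq m}U_i\in\cS$ for all $m$.
\end{itemize}
For $K\in\cK(X)$ write $F(K)=\pr[K]\cap Y$. This depends continuously on $K$. Say that $K$ is \emph{accepted} if $\pr[K]$ is nowhere dense, or if $K\cap D=\emptyset$ and $F(K)$ misses a member of $\cS$. Say that $K$ is \emph{rejected} if $\pr[K]$ is somewhere dense and one of the following holds: $K$ meets $D$, or $Y\setminus F(K)$ is not large, or $F(K)$ includes a member of $\cN$. These two properties are incompatible, and they persist when the approximation is extended. Otherwise $K$ is \emph{undecided}.

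An undecided $K$ can be rejected by adding $F(K)$ to $\cN$. It can be accepted by adding to $\cS$ a countable large subset of $Y\setminus F(K)$ that meets all members of $\cN$. If $K$ and $K'$ are undecided and $F(K')\not\subseteq F(K)$, then $K$ is still undecided after $K'$ is rejected in this way.

An approximation \emph{defeats} $\Phi$ if for some $(K,g)$ it decides both $K$ and $\Phi(K,g)$, and exactly one of the statements `$K$ is accepted and $g\in\Inf$' and `$\Phi(K,g)$ is accepted' is true.

\begin{lemma}\label{L.defeat}
For every continuous $\Phi$, every approximation has an extension that defeats $\Phi$.
\end{lemma}

\begin{proof}
Suppose $(\cS,\cN)$ has no such extension. By the preceding remarks:
\begin{enumerate}
\item[($*$)] if $K$ is undecided and $g\in\Inf$, then $\Phi(K,g)$ is undecided and $F(\Phi(K,g))=F(K)$.
\end{enumerate}
Choose $z\subseteq\omega$ such that each member of $\cS\cup\cN$ meets $U_i$ for infinitely many $i\in z$ and infinitely many $i\notin z$. Let $F=\{y_*\}\cup\bigcup_{i\in z}U_i$. Then $K_{F'}$ is undecided for every closed $F'\subseteq F$ that differs from $F$ only within one $U_i$.

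Fix $g\notin\Inf$ and let $K=\Phi(K_F,g)$. By ($*$) and continuity, $F(K)=F$ and $K$ misses the open set $W_0$. If $K\cap D=\emptyset$, then an extension accepting $K_F$ also accepts $K$, and it defeats $\Phi$. So $K$ meets $D\setminus W_0$. Since $y_*\notin Q$, for some $i\in z$ it meets the open set
\[
V=\{(y,s)\in X:y\in U_i,\ s\neq\infty^\omega\}.
\]
Obtain $F'$ from $F$ by replacing $U_i$ with a sufficiently dense finite subset of $Q\cap U_i$, and take $g'\in\Inf$ sufficiently close to $g$. Then $K'=\Phi(K_{F'},g')$ meets $V$. By ($*$) we have $F(K')=F'$, so $K'$ meets $D$. But $K'$ is undecided by ($*$), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
List the codes of the continuous maps $\Phi$ in the order $<_L$. Build an increasing $\omega_1$-sequence of approximations, taking unions at limits, and at successor steps taking the $<_L$-least code for an extension and a pair $(K,g)$ that defeat the next map. The requirement at each step is Borel in the codes, so the recursion is $\Sigma_1$ over the hereditarily countable sets, in a real parameter. Hence the set of all enumerations of members of the resulting family $\cS$ is $\bSigma^1_2$ (\cite[Lemma~25.25]{Jech}). Apply Theorem~\ref{T.real} to this set. Then $K\in O_1$ if and only if $K$ is accepted at some stage, and so $O_1\times\Inf$ is not continuously reducible to $O_1$.

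As $\cK(X)\times\Ca$ is a Cantor space, $\Gamma_1$ is not closed under intersections with $G_\delta$ sets. No type in the open set $X\setminus W$ is principal, so by Proposition~\ref{P.Gdelta} the set $O_1$ is not Borel. In particular $\Gamma_1$ is neither $\bPi^0_1$ nor $D_2$. Lemma~\ref{L.arity} transfers the example to any arity.
\end{proof}

\section{Types of all arities}

In the theories of \S\ref{S.real} the witness $c$ is hidden from $1$-types, but it can be read from a $2$-type. A different construction is needed to control all arities.

\begin{thm}\label{T.all}
For every nonempty $\bSigma^1_2$ set $A\subseteq\Ca$ there is a complete theory $\bfT$ such that $A\in\Gamma_1(\bfT)$, and $\Gamma_n(\bfT)\subseteq\Gamma$ for all $n$ and every class $\Gamma$ that contains $A$ and satisfies \textup{(C1)--(C3)}.
\end{thm}

The plan is to single out countably many `legal' types of elements. A model with an illegal element will omit only types from a $G_\delta$ family of omissible types. A model with only legal elements will contain all legal finite configurations, so that no finitary type can detect the witness coded in it. Fix $A$, and fix $C$ and $c\mapsto x^c$ as in Lemma~\ref{L.code}.

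\subsection{The theory $T_0$}

Consider the colour scheme whose $k$th space consists of the pairs $(s,t)$ with $s$ a countdown of length $k$ and $t\in2^k$. Its maps are open by the proof of Lemma~\ref{L.open}, with $y=\infty^\omega$. Denote the sorts of its free theory by $H_k$. A node of colour $(s,t)$ is \emph{live} if $s$ has no zero entry, and \emph{spinal} if $s=\infty^k$. The colours of non-spinal nodes are forced. A branch of spinal nodes is a \emph{spine}. If its colour is $(\infty^\omega,x)$ then $x\in\Ca$ is its \emph{index}.

Add a sort $E$ and partial functions $f_j$ on $E$, for $j\in\omega$. Each $f_j$ has a \emph{target}, which is either $E$ or the set of live nodes of some $H_k$. Every target is used infinitely often, and $f_0$ has target $E$. The theory $T_0$ consists of the free theory and the following extension axioms. Suppose that for $i<m$ and $j<l$ we prescribe $f_j(e_i)$ to be undefined, or a given element of the target, or (if the target is $E$) one of $e_0,\dots,e_{m-1}$. Then there are distinct $e_0,\dots,e_{m-1}$, outside any given finite set, that behave as prescribed.

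A set is \emph{closed} if it is closed under $\pi$ and all $f_j$. \emph{Embeddings} are injections that preserve colours, $\pi$, and the values and domains of all $f_j$. Isomorphisms between countable closed subsets of $\aleph_1$-saturated models of $T_0$ form a back-and-forth system. To extend one over a larger countable closed set, first treat the new nodes as in \S\ref{S.free}, and then treat all new elements of $E$ at once, by the extension axioms and saturation. So $T_0$ is complete, and the type of a tuple is determined by the isomorphism type of its closure.

\subsection{Legal diagrams}

A \emph{diagram} is a coloured forest of live nodes together with a set of elements of sort $E$ and partial functions $f_j$ with the proper targets. It is \emph{finite} if it has finitely many elements and all but finitely many $f_j$ are empty. List the finite diagrams up to isomorphism, with repetitions, as $\fa_m$ for $m\in\omega$, so that $\fa_m$ has at most $m$ elements.

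Fix pairwise disjoint nonempty finite sets $I\subseteq\omega\setminus\{0\}$, called \emph{slots}, each with a string $\tau_I\in2^{<\omega}$, such that $f_{\max I}$ has target $E$. Arrange that every string and every finite list of targets for the other $f_j$, $j\in I$, occur together in infinitely many slots. An element $e$ has the \emph{label}
\[
\bigl(\tau_I,(f_j(e):j\in I,\ j<\max I)\bigr)
\]
if $f_j(e)$ is defined for all $j\in I$ and for no $j>\max I$. An element has at most one label. If $f_j(e)$ has been prescribed for $j<l$ only, we can still give $e$ any label: use a slot $I$ above $l$, put $f_{\max I}(e)=e$, and leave all other values undefined. An element $e$ has \emph{depth} $k$ if $f_0^k(e)$ is defined and $f_0^{k+1}(e)$ is not.

Say that $x\in\Ca$ is \emph{missing for} $c$ if $c\in C$ and $x=x^c$. This is a $\bPi^1_1$ relation. So for $t\in2^{<\omega}$ there are nonempty trees $T_t(c)\subseteq\bigcup_i2^i\times\omega^i$, whose $i$th level depends only on $c\rs i$, such that $v\in\Ca$ is the first coordinate of a branch of $T_t(c)$ if and only if $t^\frown v$ is not missing for $c$.

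\begin{definition}
The diagram $\fz_c$ is obtained from the disjoint union of all legal $\fa_m$ (its \emph{pieces}) as follows. At each spinal node, of colour $(\infty^k,t)$ say, attach a copy of $T_t(c)$ by its root, and give $(v,w)$ the colour $(\infty^{k+|v|},t^\frown v)$. The finite subdiagram $\fz_{c\rs k}$ uses only the pieces with $m<k$ and the pairs in $\bigcup_{i\leq k}2^i\times k^i$.

A diagram is \emph{legal} if the closure of each element is a finite diagram, and every element $e$ that has a depth $k$ has a label $(\tau,h)$ such that:
\begin{itemize}
\item $|\tau|=k$ and $h$ is an embedding of $\fz_\tau$, listed in a fixed order;
\item if $k>0$, then $\tau$ and $h$ extend the string and the embedding in the label of $f_0(e)$.
\end{itemize}
An element of sort $E$ is \emph{legal} if its closure is.
\end{definition}

For finite diagrams this is a recursion on the number of elements, because all depths in a diagram with $m$ elements are less than $m$. Legal elements have only countably many types, and an element with an illegal element in its closure is illegal.

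\begin{lemma}\label{L.legal}
\begin{enumerate}
\item If all elements of sort $E$ in $N\models T_0$ are legal, then some $\fz_c$ embeds into $N$.
\item For every $x\in A$ there is such a model with no spine of index $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the extension axioms there are $e_k$ with $f_0(e_0)$ undefined and $f_0(e_{k+1})=e_k$. Take the union of their labels.

(2) Call $c$ \emph{good} if $x$ is missing for $c$. The good points are dense, and for good $c$ the diagram $\fz_c$ has no spine of index $x$. A \emph{plan} for an element with a depth is a pair $(c,h)$ extending its label, where $c$ is good and $h$ is an embedding of $\fz_c$.

Start with $\fz_{c_0}$ for a good $c_0$. In each of $\omega$ rounds, treat every element $e$ that has a depth but no plan yet. If its label is $(\tau,h)$, choose a good $c$ extending $\tau$, and extend $h$ to $\fz_c$ by adding a fresh copy of $\fz_c\setminus\fz_\tau$. Every element of sort $E$ lies in a unique piece, so the resulting diagram is legal. Every root also lies in a piece. The tree above it is covered by finitely many of the copies of diagrams $\fz_c$, namely the copy in which this piece first appeared and the copies added for its elements. These copies are closed under $\pi$, so every spine lies in one of them. Hence there is no spine of index $x$.

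Extend the forest to a model of the free theory by adding roots and non-spinal nodes. This adds no spines. Finally meet the extension axioms in $\omega$ rounds, by adding new elements of sort $E$. We may assume $l\geq1$ in each instance. Treat the new elements that have a depth in order of depth. An element $e$ of depth $k$ inherits the plan $(c,h)$ of $f_0(e)$, or the plan $(c_0,\mathrm{id})$ if $k=0$, and receives the label $(c\rs k,h\rs\fz_{c\rs k})$. All other values remain undefined. The new elements are legal, and the forest does not change.
\end{proof}

\subsection{The theory $\bfT$}

The types of illegal elements form a $G_\delta$ subset $\bigcap_kU_k$ of the Stone space of $T_0$ in sort $E$. Choose continuous maps $\theta_k$ from this space to $\bom$ with $\theta_k^{-1}(\omega)=U_k$, and put $\eta(p)(k)=\max_{i\leq k}\theta_i(p)$. Then $\eta$ is a continuous map into $Y$, and $\eta(\tp(e))\in Q$ if and only if $e$ is legal.

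Let $T$ be $T_0$ together with a second forest, with levels $E_0=E,E_1,E_2,\dots$, coloured by the scheme $Y_k$ of \S\ref{S.countdown}. The root $e$ has colour $\eta(\tp(e))$, and the successor axioms of the free theory hold. The back-and-forth argument for $T_0$ applies to $T$, with the new nodes treated last. So $T$ is complete, and types are again determined by isomorphism types of closures. It is a tower theory with $V_k=H_k\sqcup E_k$, and we let $\bfT=\hat T$. There are two kinds of branches, \emph{$H$-branches} and \emph{$E$-branches}. The word `spine' refers only to the former. Fix $n\geq1$.

For $k\geq 1$, call an $n$-tuple of branches \emph{settled at} $k$ if it contains no spine, all its countdowns are constant from position $k-1$ on, and distinct branches in it have distinct nodes of level $k$. This is a closed condition on its type. For $K\in\cK(S_n)$ let $K^{(k)}$ be the set of $T$-types of the level $k$ nodes of tuples that are settled at $k$ and have type in $K$. It is a closed set. Let
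\[
\cG=\{K:K^{(k)}\text{ is nowhere dense for all }k\geq1\}.
\]
For each clopen $U$ the condition $U\subseteq K^{(k)}$ is closed in $K$, so $\cG$ is $G_\delta$.

\begin{lemma}\label{L.illegal}
Every $K\in\cG$ is omissible. If $N\models T$ has an illegal element and $[N]$ omits $K$, then $K\in\cG$.
\end{lemma}

\begin{proof}
Let $K\in\cG$. By the classical omitting types theorem, some $N\models T$ omits every $K^{(k)}$ and has no spinal node in $H_1$. Every tuple in $[N]$ is settled at some $k$, so $[N]$ omits $K$.

Now suppose $e^*\in N$ is illegal. We claim that every consistent formula has a solution in $N$ in which all nodes of the second forest lie above illegal roots. Take any solution, with roots $\bar e$ in $E$ and nodes $\bar a$ in the first forest. By compactness, the existence of a solution above $\bar e$ with the given $\bar a$ follows from finitely many statements about definedness, equality and colours of terms in $\bar e,\bar a$. These involve only $f_j$ with $j<l$, say. Use an extension axiom to copy the finitely many elements of $E$ named by these terms and their subterms, preserving the behaviour of $f_j$ for $j<l$. Require in addition that one further $f_j$ sends all copies to $e^*$. The copies are illegal, and the claim follows.

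If $K\notin\cG$, the claim gives a tuple of nodes in $N$ with type in some $K^{(k)}$, all of whose roots in $E$ have colour outside $Q$. Take a tuple $\bar b$ in some model which is settled at $k$, has type in $K$, and whose level $k$ nodes have this same type. The nodes of $\bar b$ above level $k$ have forced colours. They lie outside the closure of the level $k$ nodes, since those in the first forest are not live. So they can be copied into $N$ one by one, and $[N]$ realizes $K$.
\end{proof}

Let $R$ be the set of types of those $n$-tuples in which every $E$-branch has a legal root and only forced colours above it. For $x\in\Ca$ let $R_x$ consist of the types in $R$ of tuples with no spine of index $x$. By fixing the kinds and countdowns of the $n$ branches and the types of their roots, we write $R=\bigcup_mL_m$, where each $L_m$ is compact and the set of coordinates that are spines is constant on $L_m$. The indices of these spines are continuous on $L_m$.

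\begin{lemma}\label{L.formula}
$O_n(\bfT)=\cG\cup\{K:K\cap R_x=\emptyset\text{ for some }x\in A\}$.
\end{lemma}

\begin{proof}
For $x\in A$, expand the model in Lemma~\ref{L.legal}(2) to a model of $T$ using only forced colours. All $n$-types realized in it lie in $R_x$. With Lemma~\ref{L.illegal}, this gives one inclusion.

Suppose $[N]$ omits some $K\notin\cG$. By Lemmas~\ref{L.illegal} and~\ref{L.legal}(1), we may assume $\fz_c\subseteq N$ for some $c$. Choose $x\in A$ such that no other point is missing for $c$. It suffices to show that $[N]$ realizes every $p\in R_x$. Let $\bar b$ realize $p$ in some model. Take $k$ above the levels of all nodes in the finite closure of the roots of $\bar b$, and so large that distinct branches have split by level $k$ and the $H$-branches other than spines are not live at level $k$. This closure, together with the live nodes of $\bar b$ up to level $k$, is a finite legal diagram. Identify it with a piece of $\fz_c$. Continue each spine, with its own index, through the tree attached at its node of level $k$. The remaining nodes of $\bar b$ have forced colours and can be copied one by one. This embeds the closure of $\bar b$ into $N$.
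\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.all}]
Let $K_x\subseteq S_1$ consist of the types of all $E$-branches with countdown $\infty^\omega$, and the type of a spine of index $x$. The set $K_x^{(1)}$ includes the nonempty open set of types of nodes coloured $(y,\infty^1)$ with $y(0)<\infty$. Hence $K_x\notin\cG$. Also, $K_x\cap R_{x'}=\emptyset$ if and only if $x=x'$. By Lemma~\ref{L.formula}, the continuous map $x\mapsto K_x$ reduces $A$ to $O_1(\bfT)$.

Now let $\Gamma\ni A$ satisfy (C1)--(C3), and let $f\colon\Ca\to\cK(S_n)$ be continuous. By (C1), $\Gamma$ contains all $G_\delta$ sets. The set
\[
J=\{(a,x):f(a)\cap R_x=\emptyset\}
\]
is $G_\delta$, because its complement is the projection of a $\sigma$-compact set. Let $F_m$ be the closed set of all $a$ such that $f(a)$ meets $L_m$. If $a\notin\bigcup_mF_m$ then $f(a)\in O_n$. By (C3), applied to the sets $F_m\setminus\bigcup_{i<m}F_i$, it suffices to find for each $m$ a set in $\Gamma$ that agrees with $f^{-1}(O_n)$ on $F_m$.

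For $a\in F_m$ consider the tree
\[
\Theta(a)=\{t\in2^{<\omega}:\text{each }p\in f(a)\cap L_m\text{ has a spine with index in }[t]\}.
\]
If $(a,x)\in J$ then $x$ is a branch of $\Theta(a)$. Looking at one $p\in f(a)\cap L_m$, we see that $\Theta(a)$ has no $n+1$ pairwise incomparable nodes. The condition $t\in\Theta(a)$ is open in $a$. So we can enumerate $\Theta(a)$ in stages, predecessors first and at most one node per stage, with stage $k$ depending only on $a\rs k$.

Keep a list of the maximal nodes enumerated so far. A new node that extends an entry replaces it, and any other new node is appended. The list never has more than $n$ entries. For $i<n$ let $g_i(a)$ be the union of the successive $i$th entries, defined when this union is infinite and $(a,g_i(a))\in J$. Each $g_i$ is continuous and has a $G_\delta$ domain. By the pigeonhole principle, every $x$ with $(a,x)\in J$ equals some $g_i(a)$. By Lemma~\ref{L.formula}, on $F_m$ the set $f^{-1}(O_n)$ agrees with
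\[
f^{-1}(\cG)\cup\bigcup_{i<n}g_i^{-1}(A),
\]
which belongs to $\Gamma$ by (C1) and (C2).
\end{proof}

\subsection{Proofs of Theorems~\ref{T2} and~\ref{T4}}\label{S.ProofT2}

\begin{proof}[Proof of Theorem~\ref{T2}]
Examples for $\{\emptyset\}$ and $\bPi^0_1$ were given in \S\ref{S.ProofT1}. Together with Theorem~\ref{T.all} they show that (c) implies (b). By \eqref{E.union}, (b) implies (a), and by Proposition~\ref{P.all}, (a) implies (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
We may assume $A\neq\emptyset$. The set $A\times\Inf$ is Borel bireducible with $A$, and its Wadge class is closed under intersections with $G_\delta$ sets. The first assertion therefore follows from the ZFC part of Theorem~\ref{T1} and the remark after Lemma~\ref{L.cover}.

Send a pair $K\subseteq S_n$, $K'\subseteq S_m$ to the set of $(n+m)$-types whose two parts lie in $K$ and $K'$. This map is Borel, and its value is omissible exactly when $K$ or $K'$ is. So the condition in the second assertion is necessary. If it holds, then the class of Borel preimages of $A$ satisfies (C1)--(C3), and Theorem~\ref{T.all} provides the theory.
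\end{proof}

\section{Concluding remarks}

Theorem~\ref{T2} describes the theories for which the increasing sequence $\Gamma_n(\bfT)$ is eventually constant. For any other theory $O(\bfT)$ is not complete for a Wadge class of subsets of $\Ca$, and we have classified it only up to Borel reducibility.

\begin{question}
Which increasing sequences of Wadge classes have the form $(\Gamma_n(\bfT))_{n\geq1}$ for a complete theory $\bfT$?
\end{question}

Like the examples in \cite{FM}, ours interpret trees. They do not bear on the suggestion made in \cite[\S 8]{FM} that omissibility may be Borel for natural theories, such as those of $\mathrm C^*$-algebras. For a theory where it is Borel, Theorems~\ref{T1} and~\ref{T2} list the possible Wadge classes.

\end{document}
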